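\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\tick}{\heartsuit}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\send}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\para}{\mathbin{|}}
\newcommand{\tout}{\mathbin{\triangleright}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}
\title{Fully-abstract concurrent games for $\pi$,\\ without innocence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Eberhart, Hirschowitz, and Seiller proved that innocent presheaves of finite sets are fully abstract for fair testing, in a pi-calculus with infinite terms. We strengthen their theorem in three ways. First, innocence can be dropped: every countable presheaf on plays is equivalent to a process, which needs only binary, separate choice. Second, presheaves of any size may serve as tests, and we determine the quotient of the whole presheaf category. Finally, computable presheaves are definable by finite recursive definitions, which gives full abstraction for the finitary calculus. Counterexamples show that the results are sharp as regards size and choice, and that they do not extend to must testing or to tests with name matching.
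\end{abstract}

\section{Introduction}
Fair testing~\cite{BRV,NC,RV} compares processes by asking in which environments success always remains reachable. For the $\pi$-calculus~\cite{MPW}, Eberhart, Hirschowitz, and Seiller~\cite{EHS13,EHS17} model it in a multi-player game. Among all presheaves on plays, called \emph{behaviours}, they select those which are \emph{innocent} and take \emph{finite} sets as values. Their main result~\cite[Sect.~3.3]{EHS13} has two halves: the interpretation of processes preserves and reflects fair testing equivalence, and every selected behaviour is equivalent to a possibly \emph{infinite} process. This paper deals with the three emphasised restrictions.

\paragraph{{\bf Innocence}}
An arbitrary behaviour may coordinate distant players, or let a sender choose its receiver. Innocence was imposed to exclude this. We show that full abstraction does not need it. Every countable behaviour is fair testing equivalent to a process (Theorem~\ref{thm:def}). If it has a single initial state, the two are even weakly bisimilar against every test.

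The difficulty is that the calculus cannot compare names. Suppose a behaviour offers an output on $a$ concurrently with an input on $b$. The two may synchronise if the environment has made $a$ and $b$ equal, and a sequential simulator would miss this. However, a presheaf which accepts both actions together also accepts each of them alone. A simulator may therefore offer the two actions in separate threads, withdraw the offers, and then ask which ones were taken. All four answers correspond to states of the presheaf.

\paragraph{{\bf Size}}
With no bound on size, the first half of the theorem remains true: arbitrary behaviours, used as tests, separate no more than processes do (Theorem~\ref{thm:tests}). The second half fails from cardinality $\aleph_1$ on. It is replaced by an exact description: modulo fair testing, behaviours form the lattice of biorthogonally closed sets of syntactic tests (Theorem~\ref{thm:all}).

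\paragraph{{\bf Finite syntax}}
Computable behaviours are definable by finitely many recursive equations. They thus form a fully-abstract model of the finitary calculus, in which every element is definable (Theorem~\ref{thm:fin}). In that statement, semantic tests are computable too. Throughout, as in~\cite{EHS13,EHS17}, full abstraction is intensional, i.e., the model is taken modulo its own testing equivalence.

\paragraph{{\bf Related work}}
The closest result is the journal version~\cite{EHS17}, which covers further testing equivalences but keeps the three restrictions. The approach originates in work on CCS by Hirschowitz and Pous~\cite{HP,H14}. Laird~\cite{Laird} gives a game model of asynchronous $\pi$ for may testing. Theorem~\ref{thm:fin} is an analogue of Hyland and Ong's universality theorem for PCF~\cite{HO}.

Definability of effective transition systems over a fixed alphabet is classical~\cite{dS,BBK,BP}. Luttik and Yang~\cite{LY} define all finite reactive Turing machines in $\pi$, even preserving divergence. These results do not concern systems that receive unknown channels and then use them. From this tradition we borrow the enumeration of transitions along a silent path, which we know from Phillips~\cite{Phillips}, and the storage of data in linked cells. Undoing a tentative choice, at the price of divergence, appears in Nestmann and Pierce~\cite{NP}. Our simulators diverge too, so they do not conflict with Palamidessi's separation of mixed and separate choice~\cite{Pal}. The machines of Sect.~\ref{sec:machines} combine local names, as in history-dependent automata~\cite{MP}, with commutation squares, as in asynchronous games~\cite{MM}.

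\paragraph{{\bf Plan}}
Sect.~\ref{sec:plays} recalls the game, extends testing to all behaviours, and turns behaviours into machines. Sect.~\ref{sec:back} turns machines into processes and ends with the main results. Sect.~\ref{sec:limits} gives the counterexamples.

\paragraph{{\bf Notation}}
We identify $n$ with $\{1,\dots,n\}$. \emph{Processes} are the possibly infinite terms, with finitely many free names, of the grammar
\[
P ::= \textstyle\sum_{i\in n}\alpha_i.P_i \ \mid\ (P\para P)\ \mid\ \nu a.P,
\qquad \alpha ::= \send{a}{b}\ \mid\ a(x)\ \mid\ \tick .
\]
We write $\bar a$ for $\send aa$, write $a$ for an input whose variable is unused, and omit a trailing empty sum $0$. A process \emph{in context} $n$ has its free names in $n$, and a binder extends the context to $n+1$. For a list $e$ of $n$ names, possibly with repetitions, $P[e]$ denotes the corresponding substitution instance.

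A process is \emph{finitary} if it is the unfolding of finitely many equations $A(\vec x)=P$, whose right-hand sides are finite terms starting with a constructor. It is \emph{simple} if its sums have at most two summands, and the guards of each binary sum are two outputs with different subjects, two inputs with different subjects, or $\tick$ and an input.

We present reduction in the chemical style of~\cite{EHS17}. A \emph{configuration} is a finite multiset of processes, up to bijective renaming. The following steps apply inside any configuration:
\[
\begin{array}{c}
P\para Q\to P,Q \qquad \nu a.P\to P\ \ (a\text{ fresh})\qquad (\tick.P+\cdots)\xrightarrow{\tick}P\\[3pt]
(\send ab.P+\cdots),\,(a(x).Q+\cdots)\to P,\,Q[b/x].
\end{array}
\]
When comparing two configurations, we pick created names fresh for both. Unlabelled steps are \emph{silent}, and a \emph{descendant} is the result of zero or more silent steps. In any graph with silent and $\tick$ edges, a vertex is \emph{dead} if no descendant has a $\tick$ edge, and \emph{fair} if no descendant is dead. Fairness is invariant under weak bisimilarity $\approx$.

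A \emph{syntactic test} for $P$ in context $n$ is a map $h\colon n\to m$ with a process $R$ in context $m$. Let $P^\bot$ be the set of those for which $P[h]\para R$ is fair. Fair testing equivalence of $P$ and $Q$ means $P^\bot=Q^\bot$.

\section{Plays and behaviours}\label{sec:plays}
Plays are defined in~\cite{EHS13} as string diagrams. We describe them by giving canonical names to their players and channels, so that they form a poset.

\subsection{From positions to plays}
A \emph{position} $X$ consists of finite sets of \emph{channels} and \emph{players}, each player $p$ having a list $c_p$ of channels. The position $[n]$ has channel set $n$ and one player, with list $(1,\dots,n)$.

The \emph{basic actions} of a player with a list of length $n$ are $\pi^l$, $\pi^r$, $\tick$, and $o_{i,j}$, which keep the length, and $\nu$ and $\iota_k$, which increase it by one ($i,j,k\in n$). A \emph{view} is a player of $X$ followed by a sequence of basic actions with matching lengths. We name the players arising during a play by their views. The \emph{moves} are as follows.
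\begin{itemize}
\item A \emph{fork} replaces $p$ with $p\pi^l$ and $p\pi^r$. A \emph{tick} replaces $p$ with $p\tick$. An \emph{output} replaces $p$ with $p\,o_{i,j}$. The new players have list $c_p$.
\item A \emph{creation} replaces $p$ with $p\nu$, and an \emph{input} replaces $p$ with $p\iota_k$. Both append to $c_p$ a new channel, named after the new player.
\item If $p\neq q$ and $c_p(i)=c_q(k)$, a \emph{synchronisation} replaces $p$ and $q$ with $p\,o_{i,j}$ and $q\iota_k$, with lists $c_p$ and $(c_q,c_p(j))$.
\end{itemize}
The \emph{carrier} of an action $o_{i,j}$ or $\iota_i$ of $p$ is $c_p(i)$. Moves other than inputs and outputs are \emph{closed-world}.

\begin{definition}
A \emph{play} on $X$ is a finite set $u$ of moves which can be performed from $X$ in some order. The \emph{prefix order} is generated by $u\le u+\mu$, for $\mu$ a move enabled in the final position $X_u$.
\end{definition}
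The position $X_u$ does not depend on the chosen order. Indeed, each new player is produced by a unique move of $u$, which determines its list from the lists of the players replaced.

\subsection{From plays to tests}
\begin{definition}
A \emph{behaviour} on $X$ is a presheaf of sets $B$ on plays. Its \emph{states} are the elements of $\sum_u B(u)$, and those of $B(\emptyset)$ are \emph{initial}. Its \emph{size} is its number of states. It is \emph{computable} if its states may be numbered so that $\{(u,\xi)\mid \xi\in B(u)\}$ and the graph of restriction are recursively enumerable.
\end{definition}
A presheaf $S$ on views, ordered by prefix, induces a behaviour. Its states over $u$ are the compatible families of elements $\xi_v\in S(v)$, for $v$ ranging over the players of $X$ and those produced by $u$. Such behaviours are \emph{innocent}. The strategies of~\cite{EHS13} are the case where each $S(v)$ is finite.

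A process $P$ in context $n$ is interpreted as the innocent behaviour $\sem P$ on $[n]$ for which $S(v)$ is the set of occurrences of subterms reached along $v$. Here $\pi^l$ and $\pi^r$ enter the two sides of a parallel composition, $\nu$ enters a restriction, and any other action enters a summand with the corresponding guard. If $P$ is finitary, $\sem P$ is computable. If $P$ is simple, each $S(v)$ has at most one element, so $S$ is just a prefix-closed set of views.

\begin{example}\label{ex:sum}
Remove from $\sem{(\bar a\para b)\para c}$ all plays in which the input on $c$ occurs together with an action on $a$ or $b$. The result behaves like the unguarded sum $(\bar a\para b)+c$. It is not innocent, since one player's move disables another's.
\end{example}

Testing is defined in~\cite{EHS13} for innocent behaviours only. To extend it, we spell out the restriction of plays from~\cite[Sect.~2.5]{EHS13}. Let $X$ and $Y$ have channel sets $n$ and $m$, and let $h\colon n\to m$. Let $Z$ have channel set $m$ and the players of both, the lists from $X$ being renamed by $h$. A play $u$ on $Z$ restricts to a play $u|_X$ on $X$, move by move:
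\begin{itemize}
\item moves involving no player from $X$ are erased, and moves of a single player from $X$ are kept;
\item a synchronisation with a player from $Y$ becomes an output or an input;
\item a synchronisation of two players from $X$ is kept if their carriers are equal in the restricted play so far, and otherwise becomes an output and an input.
\end{itemize}
As before, the result is independent of the order of moves, and it is monotone in $u$. The map $h$ extends to a map $h_u$ from the channels of $X_{u|_X}$ to those of $Z_u$, which respects the list of each player. We define $u|_Y$ and $\mathit{id}_u$ in the same way. For behaviours $B$ on $X$ and $T$ on $Y$, put
\[(B\otimes_h T)(u)=B(u|_X)\times T(u|_Y).\]
The \emph{closed-world graph} of a behaviour has as vertices its states $(u,\xi)$ with $u$ made of closed-world moves. It has an edge $(u,\xi)\to(u+\mu,\xi')$ whenever $\xi'$ restricts to $\xi$. The edge is labelled $\tick$ if $\mu$ is a tick, and is silent otherwise.

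\begin{definition}
The behaviour $B$ \emph{passes} the \emph{test} $(h,T)$ if all initial states of $B\otimes_hT$ are fair in its closed-world graph. For behaviours on positions with channel set $n$, let $B\sqsubseteq B'$ if $B'$ passes every test that $B$ passes. Let $\sim$ be the induced equivalence.
\end{definition}
\begin{remark}
The views occurring in $u$ are those of $u|_X$ together with those of $u|_Y$. So, on innocent behaviours, $\otimes_h$ is the pairing of strategies of~\cite{EHS13}. The closed-world graph then unfolds the transition system of~\cite[Sect.~3.2]{EHS13}, and passing a test means the same as it does there.
\end{remark}

\subsection{From behaviours to machines}\label{sec:machines}
We now isolate the information about a behaviour that testing uses.
\begin{definition}
A \emph{machine} has a set of states $s$, each with an arity $|s|\in\mathbb N$, and a set of \emph{transitions} $s\xrightarrow{\lambda}s'$. Either $\lambda$ is $\tau$, $\tick$, or $o(i,j)$, and $|s'|=|s|$; or $\lambda$ is $\nu$ or $\iota(k)$, and $|s'|=|s|+1$. Here $i,j,k\in|s|$. A machine also has a set of \emph{squares}, each made of four transitions
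\[
s\xrightarrow{o(i,j)}s_o\xrightarrow{\iota(k)}s'
\qquad\text{and}\qquad
s\xrightarrow{\iota(k)}s_\iota\xrightarrow{o(i,j)}s'.
\]
Such a square goes from $s$ to $s'$, with label $(i,j,k)$. The \emph{tasks} of $s$ are the transitions and squares from $s$.
\end{definition}
An \emph{instance} $s[e]$ is a state with a list $e$ of $|s|$ names. From now on, configurations may contain instances as well as processes. A transition $s\xrightarrow{\lambda}s'$ labelled $\tick$, $o(i,j)$, or $\iota(k)$ makes $s[e]$ react as if it had, respectively, a summand
\[\tick.s'[e],\qquad \send{e_i}{e_j}.s'[e],\qquad\text{or}\qquad e_k(x).s'[e,x].\]
Moreover, $s[e]$ steps silently to $s'[e]$ for a $\tau$-transition, to $s'[e,a]$ with $a$ fresh for a $\nu$-transition, and to $s'[e,e_j]$ for a square, \emph{provided that $e_i=e_k$}.

The machine $M_B$ of a behaviour $B$ has as states the triples $(u,\xi,\ell)$, where $\xi\in B(u)$ and $\ell$ lists the channels of $X_u$ without repetition. The arity is the length of $\ell$. The \emph{initial} states are those of the form $(\emptyset,\xi,\mathit{id})$. The tasks of $(u,\xi,\ell)$ are the following.
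\begin{itemize}
\item Each enabled move $\mu$ and each $\xi'\in B(u+\mu)$ restricting to $\xi$ give a transition to $(u+\mu,\xi',\ell')$, where $\ell'$ appends the new channel, if any. Forks and synchronisations are labelled $\tau$. Other moves are labelled by their kind, with channels referred to by their indices in $\ell$.
\item Let $\mu$ and $\mu'$ be an enabled output and input, by distinct players and with distinct carriers. Each $\xi'\in B(u+\mu+\mu')$ restricting to $\xi$ gives a square, whose corners are the restrictions of $\xi'$ to $u$, $u+\mu$, $u+\mu'$, and $u+\mu+\mu'$.
\end{itemize}

\begin{lemma}\label{lem:pair}
Let $s$ and $t$ be the initial states of $M_B$ and $M_T$ given by $\xi$ and $\eta$. The vertex $(\emptyset,(\xi,\eta))$ of the closed-world graph of $B\otimes_hT$ is strongly bisimilar to the configuration $(s[h],t[\mathit{id}])$.
\end{lemma}
\begin{proof}
Using the channels of $Z_u$ as names, relate each vertex $(u,(\xi,\eta))$ to the configurations
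\[(u|_X,\xi,\ell)[h_u\circ\ell],\quad (u|_Y,\eta,\ell')[\mathit{id}_u\circ\ell'].\]
A fork, tick, or creation extends one restriction by the same move and fixes the other. Its edges thus correspond to the transitions of one instance along that move. A synchronisation between the two sides extends one restriction by an output and the other by an input. It is enabled exactly when the carriers have the same image in $Z_u$, so its edges correspond to communications between the instances.

Finally, consider a synchronisation within one side. If the carriers are equal in the restriction, its edges correspond to $\tau$-transitions. Otherwise they correspond to squares, and the move is enabled exactly when $e_i=e_k$. In all cases, the new channel of a restricted input is mapped to the name sent. This accounts for all edges and all steps. \qed
\end{proof}

\begin{lemma}\label{lem:proc}
Let $s$ be the initial state of $M_{\sem P}$. For all lists $e$ and configurations $K$, $(K,s[e])$ and $(K,P[e])$ are strongly bisimilar.
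\end{lemma}
\begin{proof}
A state $\xi\in\sem P(u)$ assigns a subterm $P_p$ to each player $p$ of $X_u$. Relate $(u,\xi,\ell)[e]$ to the multiset of all $P_p[e\circ\ell^{-1}\circ c_p]$, in any surrounding $K$. Extending $\xi$ along a move amounts to entering a matching constructor or summand of each subterm involved. This matches the steps of a single $P_p$ and its communications with $K$. A communication between $P_p$ and $P_q$ corresponds to a $\tau$-transition if their carriers are equal in $X_u$, and to a square with $e_i=e_k$ otherwise. \qed
\end{proof}

\section{Back to $\pi$}\label{sec:back}
\subsection{Syntax for countable machines}
We use two derived operators, internal choice and timeout, with $y,z,c$ fresh:
\begin{align*}
P\oplus Q&=\nu y.\nu z.\big((\bar y+\bar z)\para(y.P+z.Q)\big),\\
\alpha.P\tout Q&=\begin{cases}
\nu c.\big((\alpha.P+\bar c.Q)\para c\big)&\text{if $\alpha$ is an output,}\\
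\nu c.\big((\alpha.P+c.Q)\para\bar c\big)&\text{otherwise.}
\end{cases}
\end{align*}
Thus $\alpha.P\tout Q$ offers $\alpha$, but may silently withdraw the offer and become $Q$.

Consider a machine with countably many states and tasks. For each state $s$, fix a sequence $\theta(s,0),\theta(s,1),\dots$ of tasks of $s$ and blanks, in which every task of $s$ occurs infinitely often. We define processes $D_{s,r}(e)$, with $|s|$ parameters $e$, by corecursion. Write $D_s$ for $D_{s,0}$, and $N$ for $D_{s,r+1}(e)$. Then $D_{s,r}(e)$ is given by cases on $\theta(s,r)$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l@{\qquad}l}
\text{blank}&\nu a.N\\
s\xrightarrow{\tau}s'&D_{s'}(e)\oplus N\\
s\xrightarrow{\nu}s'&\nu a.(D_{s'}(e,a)\oplus N)\\
s\xrightarrow{\tick}s'&\tick.D_{s'}(e)\tout N\\
s\xrightarrow{o(i,j)}s'&\send{e_i}{e_j}.D_{s'}(e)\tout N\\
s\xrightarrow{\iota(k)}s'&e_k(x).D_{s'}(e,x)\tout N\\
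\text{square}&\nu y.\nu z.(O\para I),
\end{array}
\]
where, for a square with label $(i,j,k)$ and corners $s,s_o,s_\iota,s'$,
\begin{align*}
O&=\send{e_i}{e_j}.\bar y+\bar z,\\
I&=e_k(x).\big(y.D_{s'}(e,x)+z.D_{s_\iota}(e,x)\big)\ \tout\ \big(y.D_{s_o}(e)+z.N\big).
\end{align*}
The thread $O$ answers on $y$ if its output was taken. An answer on $z$ reports that it was not, and withdraws it in the same step. All these processes are simple.

\begin{proposition}\label{prop:sim}
For all states $s$, lists $e$, and configurations $K$, we have $(K,D_s(e))\approx(K,s[e])$.
\end{proposition}
\begin{proof}
A \emph{round} is an execution of $D_{s,r}(e)$ up to the point where one of the displayed calls becomes a component, which starts the next round. The other components left by a finished round are $0$, or a lone $c$ or $\bar c$ on a name occurring nowhere else. They never react, and we discard them. Names created in a round are \emph{auxiliary}, except that the name $a$ of a $\nu$-task ceases to be so when the left branch of $\oplus$ is taken. The guards $\tick$, $\send{e_i}{e_j}$, and $e_k(x)$ are \emph{public}. All other guards have auxiliary subjects.

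A \emph{phase} $d$ is the multiset of components at some point of a round. Its \emph{value} $\val(d)$ is the instance $s[e]$, except during the round of a square. There it is
\[s[e],\qquad s_o[e],\qquad s_\iota[e,b],\qquad\text{or}\qquad s'[e,b],\]
according to whether no public guard, only the output, only the input, or both have fired, $b$ being the name received. In each of these four cases, the call that ends the round has the same value.

Relate $(K,d)$ to $(K,\val(d))$ whenever no auxiliary name occurs in $K$ or in $\val(d)$. Public guards only exchange names from $K$ and $\val(d)$, so this condition is preserved. It ensures that guards with auxiliary subjects react neither with $K$ nor with public guards.

The steps of $(K,d)$ are the following.
\begin{enumerate}
\item A step within $K$. It is matched by the same step.
\item The choice of the left branch of $\oplus$. It is matched by the $\tau$- or $\nu$-transition of the round. In the latter case $a$ was auxiliary, hence is fresh for $(K,\val(d))$.
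\item A tick, or a communication of a public guard with $K$. It is matched by the transition of the round or, for a square, by the appropriate one of its four sides.
\item A communication between the two public guards of a square. Then $e_i=e_k$ and the value changes from $s[e]$ to $s'[e,e_j]$. It is matched by the step of that square.
\item Any other step, i.e., a fork, a creation, or another communication on an auxiliary name. It is silent and changes neither $K$ nor the value.
\end{enumerate}

Conversely, consider a step of $(K,\val(d))$, with $\val(d)=t[f]$. If it lies within $K$, we copy it. Otherwise it uses a task $\theta$ of $t$. The current round can be finished by steps of kind~5 alone: perform forks and creations, take the right branch of $\oplus$, let any pending timeout expire, and synchronise on whichever of $y$ and $z$ the thread $O$ offers. This leads to $D_{t,r}(f)$ for some $r$. Skipping further rounds in the same way increases $r$ by one each time, so we reach a round for $\theta$. After its forks and creations, one step of kind 2, 3, or 4 matches the given step. The relation is therefore a weak bisimulation. \qed
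\end{proof}

\subsection{Finite syntax for computable machines}
Call a machine \emph{computable} if its states are natural numbers and its tasks, with their labels and corners, can be effectively enumerated. If $B$ is computable, then so is $M_B$.

\begin{proposition}\label{prop:fin}
For each state $s$ of a computable machine, there is a finitary simple process $P$ such that $(K,P[e])\approx(K,s[e])$ for all $e$ and $K$.
\end{proposition}
\begin{proof}
We may take $\theta$ computable. Indeed, decode $r$ as a pair $(r_1,r_2)$, and return the task produced at stage $r_1$ of the enumeration if there is one and it has the right source, and a blank otherwise.

We first implement stacks of names, as linked lists of the processes
\[
\mathit{Nil}(p)=p(y).p(z).\bar z,\qquad
\mathit{Cell}(p,a,q)=p(y).p(z).\send ya.\send yq.
\]
A \emph{program} has finitely many stacks and name registers, and one equation per instruction. The parameters of each equation are the registers and a pointer to the top of each stack. The instructions `push $a$' and `pop into $a$, or branch if empty' are
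\begin{align*}
A(p,a,\dots)&=\nu q.\big(\mathit{Cell}(q,a,p)\para A'(q,a,\dots)\big),\\
A(p,a,\dots)&=\nu y.\nu z.\send py.\send pz.\\
&\qquad\big(y(b).y(q).A'(q,b,\dots)+z.(\mathit{Nil}(p)\para A''(p,a,\dots))\big).
\end{align*}
Exactly one cell listens on each pointer in use, only the program sends on pointers, and $y,z$ are fresh. Hence each instruction ends after boundedly many silent steps, with the intended result. The names stored are transmitted on $y$, but are not used as subjects by these instructions. Stacks of a dummy name serve as counters, and finite programs with counters compute all recursive functions~\cite{Minsky}.

Now keep $e$ on a stack and $(s,r)$ in two counters. The main loop computes $\theta(s,r)$. It copies the at most three entries of $e$ mentioned by this task into registers, by moving $e$ to another stack and back. It then branches to one of seven equations, which are the seven cases in the definition of $D_{s,r}$. In them, each call $D_{t,r'}(f)$ is replaced by instructions which push the new entry of $f$, if any, set the counters to $(t,r')$, and return to the main loop. The process $P$ creates the stacks, loads its free names and $(s,0)$, and enters the loop. It is finitary and simple.

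The proof of Proposition~\ref{prop:sim} applies with the following additions. Phases include the cells. Pointers, the dummy name, and the names $y,z$ above are auxiliary. While the program runs between two rounds, its value is that of the call being implemented. The new steps are then all of kind~5, and they always lead to the next round. \qed
\end{proof}

\subsection{From arbitrary machines to countable ones}
\begin{lemma}\label{lem:count}
For each state $s$ of a machine $M$, there is a set of countable submachines containing $s$ such that, for all $e$ and $K$, $(K,s[e])$ is fair when $s$ is taken in $M$ iff it is fair when $s$ is taken in each of them.
\end{lemma}
\begin{proof}
A \emph{trace} of a state is the sequence of labels of a finite path of tasks from it. There are only countably many traces. Take all countable submachines containing $s$ in which every state has the same traces as in $M$. Any finite set of tasks lies in one of them: add a path for each trace of each state present, along with the sides and corners of its squares, and iterate $\omega$ times.

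Whether a task can be used in a step, and its effect on $K$ and $e$, depend only on its label. So in a run of $(K,t[e])$, the path followed by $t$ may be replaced by any path from $t$ with the same trace. Hence, for $t$ in one of our submachines, $(K,t[e])$ is dead there iff it is dead in $M$. A dead descendant of $(K,s[e])$ in a submachine is thus one in $M$. Conversely, a dead descendant in $M$ is reached using finitely many tasks, and so is a dead descendant in some submachine. \qed
\end{proof}

\begin{definition}
Let $B$ have channel set $n$. A set $\PP$ of processes in context $n$ \emph{represents} $B$ if, for all $e$ and $K$, the following are equivalent: $(K,s[e])$ is fair for all initial states $s$ of $M_B$; and $(K,P[e])$ is fair for all $P\in\PP$.
\end{definition}
By Lemma~\ref{lem:proc}, $\{P\}$ represents $\sem P$.

\begin{proposition}\label{prop:rep}
Every behaviour $B$ is represented by a set of simple processes. If $B$ is countable, one process suffices. If $B$ is computable, this process may be chosen finitary.
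\end{proposition}
\begin{proof}
For the first claim, apply Lemma~\ref{lem:count} to each initial state, and Proposition~\ref{prop:sim} to each resulting submachine.

Let now $B$ be countable. If it has no initial state, it is represented by $\{\tick\}$, because $(K,\tick)$ is always fair. Otherwise, add to $M_B$ a state $s_*$ with a $\tau$-transition to each initial state $s$. If $(K,s_*[e])$ is fair, then so are its descendants $(K,s[e])$. Conversely, each descendant of $(K,s_*[e])$ either descends from some $(K,s[e])$, or has the form $(K',s_*[e])$ and steps to such a descendant. So $(K,s_*[e])$ is fair if all $(K,s[e])$ are. We conclude by applying Proposition~\ref{prop:sim} or~\ref{prop:fin} to $s_*$. \qed
\end{proof}

\subsection{Main results}
Suppose that $\PP$ represents $B$ and $\RR$ represents $T$. Applying Lemma~\ref{lem:pair}, and then the definition of representation once on each side, we obtain
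\begin{equation}\label{eq:key}
B\text{ passes }(h,T)\quad\text{iff}\quad (h,R)\in P^\bot\text{ for all }P\in\PP\text{ and }R\in\RR .
\end{equation}
Below, $B$ and $B'$ are behaviours on arbitrary positions with channel set $n$, and $P$ and $Q$ are processes in context $n$. Recall that $\sqsubseteq$ and $\sim$ refer to all tests, innocent or not, and of any size.

\begin{theorem}\label{thm:tests}
We have $B\sqsubseteq B'$ iff $B'$ passes every test $(h,\sem R)$, with $R$ simple, that $B$ passes. Moreover, $P^\bot\subseteq Q^\bot$ iff $\sem P\sqsubseteq\sem Q$.
\end{theorem}
\begin{proof}
Given $(h,T)$, represent $T$ by a set $\RR$ of simple processes. By~\eqref{eq:key}, a behaviour passes $(h,T)$ iff it passes $(h,\sem R)$ for all $R\in\RR$. This gives the first claim. The second follows, since by~\eqref{eq:key} again $\sem P$ passes $(h,\sem R)$ iff $(h,R)\in P^\bot$. \qed
\end{proof}

\begin{theorem}\label{thm:def}
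For every countable behaviour $B$, there is a simple process $P$ with $B\sim\sem P$. If $B$ has exactly one initial state, $P$ may be chosen so that, for every test $(h,T)$, corresponding initial vertices of the closed-world graphs of $B\otimes_hT$ and $\sem P\otimes_hT$ are weakly bisimilar. In both claims, if $B$ is computable then $P$ may be chosen finitary.
\end{theorem}
\begin{proof}
The first claim follows from Proposition~\ref{prop:rep} and~\eqref{eq:key}. For the second, apply Proposition~\ref{prop:sim} or~\ref{prop:fin} to the initial state of $M_B$, and use Lemmas~\ref{lem:pair} and~\ref{lem:proc}. \qed
\end{proof}

Consequently, any class of countable behaviours containing all $\sem P$ is a fully-abstract model, when tested against its own members. The class of strategies of~\cite{EHS13} is one example, which gives back their result. Since simple processes denote sets of views, all these models have the same quotient as that of ordinary, prefix-closed sets of views.

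\begin{remark}
For countable behaviours with one initial state, the second claim of Theorem~\ref{thm:def} applies to the test as well as to the tested behaviour. For them, full abstraction thus holds for any way of comparing closed-world graphs that is invariant under $\approx$. Examples are may testing, and weak bisimilarity under all tests.
\end{remark}

Without any bound on size, let $B^\bot$ be the set of syntactic tests $(h,R)$ such that $B$ passes $(h,\sem R)$. A set of syntactic tests is \emph{biorthogonally closed} if it equals $\bigcap_{P\in\PP}P^\bot$ for some set $\PP$ of processes.

\begin{theorem}\label{thm:all}
The map $B\mapsto B^\bot$ induces an order isomorphism from all behaviours with channel set $n$, modulo $\sim$, onto the complete lattice of biorthogonally closed sets. Every behaviour is equivalent to an innocent one of size at most $2^{\aleph_0}$.
\end{theorem}
\begin{proof}
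The map is an order embedding by Theorem~\ref{thm:tests}. If $\PP$ represents $B$, then $B^\bot=\bigcap_{P\in\PP}P^\bot$ by~\eqref{eq:key}. Conversely, by Lemma~\ref{lem:proc}, any set $\PP$ represents the coproduct $\coprod_{P\in\PP}\sem P$. The views in a play on $[n]$ have a common root, so this coproduct is induced by the coproduct of the presheaves on views, and is innocent. The bound holds because there are $2^{\aleph_0}$ processes, each with a countable interpretation. \qed
\end{proof}

\begin{theorem}\label{thm:fin}
The interpretation induces an order isomorphism from finitary processes in context $n$, compared by finitary tests, onto computable behaviours with channel set $n$, compared by computable tests.
\end{theorem}
\begin{proof}
Finitary tests have computable interpretations. By Proposition~\ref{prop:rep} and~\eqref{eq:key}, each computable test is passed by the same behaviours as some finitary one. So the interpretation preserves and reflects the preorder. It is surjective on classes by Theorem~\ref{thm:def}. \qed
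\end{proof}

\section{Limits of the results}\label{sec:limits}
We conclude by refuting four natural strengthenings. A test written without its map $h$ uses the identity.

\subsection{Size}
Countability is needed in Theorem~\ref{thm:def}, and the bound in Theorem~\ref{thm:all} is optimal.
\begin{proposition}
For each cardinal $\kappa$ with $\aleph_1\le\kappa\le2^{\aleph_0}$, some innocent behaviour of size $\kappa$ is not equivalent to any smaller behaviour.
\end{proposition}
\begin{proof}
Use two channels $a_0,a_1$. For $\beta\in\{0,1\}^{\mathbb N}$ and $m\in\mathbb N$, let
\begin{gather*}
P_\beta=\bar a_{\beta(0)}.\bar a_{\beta(1)}\cdots,\qquad
R_{\beta,m}=a_{\beta(m)}.R_{\beta,m+1}+a_{1-\beta(m)}.\tick,\\
U_0=\tick,\qquad U_{m+1}=a_0.U_m+a_1.U_m.
\end{gather*}
Take a set $A$ of $\kappa$ sequences. The behaviour $\coprod_{\beta\in A}\sem{P_\beta}$ passes every $U_m$, and fails $R_{\beta,0}$ for all $\beta\in A$. Suppose that some $B$ of size less than $\kappa$ does the same.

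For each $\beta\in A$, $M_B$ reaches a dead configuration $(s[e],R_{\beta,m})$ by outputs along the first $m$ letters $w$ of $\beta$. Up to renamings fixing $a_0$ and $a_1$, there are fewer than $\kappa$ pairs $(s[e],w)$. So two sequences $\beta\ne\gamma$ share one. Choose $k$ such that they differ within their first $m+k$ letters. As $B$ passes $U_{m+k}$, the configuration $(s[e],U_k)$ has a run ending with a tick. Replay this run against $R_{\beta,m}$ and $R_{\gamma,m}$. If its outputs deviate from one of the two sequences, that test can tick. Otherwise there are fewer than $k$ outputs, so the machine itself ticks. Either case contradicts deadness. \qed
\end{proof}

\subsection{Choice}
Simple processes use both input-guarded and output-guarded binary sums. Neither kind can be omitted from Theorems~\ref{thm:tests} and~\ref{thm:def}.
\begin{proposition}
There are finitary, $\tick$-free processes $P_0,P_1$ with $P_1^\bot\not\subseteq P_0^\bot$, such that the inclusion holds for tests in which each input is alone in its sum. The same is true with outputs in place of inputs.
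\end{proposition}
\begin{proof}
By Proposition~\ref{prop:fin}, whose construction adds no tick, it suffices to give computable machines without $\tick$-transitions. We use the following ones, which have no squares:
\[
\begin{array}{l@{\qquad}l}
P_0=\tau.F_0+\tau.G_0,& F_i=\bar a.(\bar a.P_i+\bar b)+a+b,\\[2pt]
P_1=\tau.F_1+\tau.G_1+\tau.\bar c,& G_i=\bar b.P_i.
\end{array}
\]
The test $W=a.a.W+b.W+c.\tick$ is passed by $P_1$ and failed by $P_0$.

Suppose that $P_0$ fails a test $(h,R)$ whose inputs are alone in their sums, and fix a dead configuration it reaches. The machine $P_1$ can copy every run of $P_0$. Assume first that, in some descendant, the machine is in a state other than $P_0$ and can never communicate again. Then the copy for $P_1$ is dead too, so $P_1$ fails.

Assume otherwise. In particular, the state $0$ is never reached, so there is a descendant $(K,P_0)$. No descendant of $K$ offers an output on $a$ or $b$, since $F_0$ would accept it and become $0$. As $(K,F_0)$ can eventually communicate, some descendant $K'$ of $K$ offers an input on $a$. This input has no alternative and no partner, so it persists in all descendants of $K'$. As $(K',G_0)$ can eventually communicate, one of them, $K''$, offers an input on $b$. If $h(a)\ne h(b)$, the two inputs lie in different components, and from $(K'',F_0)$ the machine reaches $0$ by $\bar a$ and $\bar b$. If $h(a)=h(b)$, the machine performs $\bar a$, and its next communication may use $\bar b$, again reaching $0$. Both cases are contradictory.

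For the second claim, exchange inputs and outputs on $a$ and $b$. \qed
\end{proof}
In particular, $W$ is not equivalent to any process whose inputs are alone in their sums, as one sees by using $P_0$ and $P_1$ as tests.

\subsection{Must testing}
As in~\cite{EHS17}, say that a test is \emph{must-passed} if every maximal path from an initial vertex contains a $\tick$ edge. This is invariant under strong bisimilarity, so Lemmas~\ref{lem:pair} and~\ref{lem:proc} still apply. Here innocence cannot be dropped from either half of full abstraction.
\begin{proposition}
There is a behaviour $T$ of finite size which, as a must test, separates two must testing equivalent processes. Hence $T$ is not must testing equivalent to any process.
\end{proposition}
\begin{proof}
With $\Omega=\nu z.(\bar z\para z.\Omega)$, let
\begin{align*}
P_1&=\nu a.\send da.\send da,\qquad\qquad Q=\nu a.\nu b.\send da.\send db,\\
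P_2&=\nu a.\nu b.\send da.\send db.\bar c.(a.\Omega+\bar a.\Omega+b.\Omega+\bar b.\Omega).
\end{align*}
As in Example~\ref{ex:sum}, obtain $T$ from $\sem{d(x).d(y).((\bar x.\tick\para y)\para c.\tick)}$ by removing the plays in which the input on $c$ occurs together with an action on $x$ or $y$. Then $P_1$ must-passes $T$, by the synchronisation of $\bar x$ with $y$. So does $P_2$, since $T$ refuses $x$ and $y$ after $c$. But $Q$ does not.

Suppose that $Q$ fails a syntactic test, along a maximal $\tick$-free path. If the path is infinite, or ends before the second output, then $P_2$ fails along the same path. Otherwise the test ends in a configuration $K$ with no step. Substituting $a$ for $b$ gives a path for $P_1$ ending in $K[a/b]$. If the latter has no step, $P_1$ fails. If $K$ offers no input on $c$, $P_2$ fails. In the remaining case, two different components of $K$ offer guards on $a$ and on $b$, and an input on $c$ lies outside one of these two. So $P_2$ can output on $c$, communicate with that component, and diverge.

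An internal choice must-passes a test iff both branches do. Hence $P_1\oplus P_2$ and $(P_1\oplus P_2)\oplus Q$ are must testing equivalent, and $T$ separates them. A process equivalent to $T$ would separate them too, since they may themselves be used as tests. \qed
\end{proof}

\subsection{Name matching}
Let $[x{=}y]P$ step silently to $P$ when $x$ and $y$ are the same name. Arbitrary behaviours add no power to fair tests, but this operator does. The proof adapts Honda and Yoshida's equators~\cite{HY}.
\begin{proposition}
There are finitary, $\tick$-free processes with $P_1^\bot\subseteq P_0^\bot$ such that some test with matching is passed by $P_1$ but not by $P_0$.
\end{proposition}
\begin{proof}
The proofs of Propositions~\ref{prop:sim} and~\ref{prop:fin} are unchanged if $K$ uses matching, so we again give computable machines $M_0,M_1$, without squares or ticks. Both start with a single name $a$. At any time they may create a name, which we call \emph{own}; input on an own name; output any name of their list on an own name; or output an own name on $a$. States record which entries were created and which of those were sent on $a$. The only difference is that $M_0$ sends each own name on $a$ at most once. The test $W=a(x).a(y).([x{=}y]\tick\para W)$ is failed by $M_0$. It is passed by $M_1$, which can always send one name three times in a row.

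Every run of $M_0$ is a run of $M_1$. So it remains to show that, without matching, a configuration which can reach a tick with $M_1$ can also reach one with $M_0$. Say that $(K_0,s_0[e_0])$ \emph{covers} $(K_1,s_1[e_1])$ if there is a map $\sigma$ on its names such that:
\begin{itemize}
\item $K_0[\sigma]=K_1$, $\sigma(a)=a$, and each name in $e_1$ is the image of a name in $e_0$;
\item a name is own iff its image is, and $\sigma$ is injective on the other names.
\end{itemize}
Each configuration covers itself. We check that covering is a weak simulation of $M_1$ by $M_0$. Forks, ticks, and creations are copied, with new names chosen outside the range of $\sigma$. So are communications with the machine on an own name, since all preimages of that name are own. When $M_1$ sends $b$ on $a$, $M_0$ creates a name $b'$, sets $\sigma(b')=b$, and sends $b'$. Finally, a communication within $K_1$ comes from an output and an input in $K_0$ whose subjects have the same image. If the subjects are equal, it is copied. Otherwise both are own, and $M_0$ receives the message on one and sends it on the other. \qed
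\end{proof}

\begin{thebibliography}{99}
\bibitem{BBK} J.~C.~M. Baeten, J.~A. Bergstra, and J.~W. Klop. On the consistency of Koomen's fair abstraction rule. \emph{Theor. Comput. Sci.}, 51, 1987.
\bibitem{BP} J.~A. Bergstra and A.~Ponse. Register-machine based processes. \emph{J. ACM}, 48(6), 2001.
\bibitem{BRV} E.~Brinksma, A.~Rensink, and W.~Vogler. Fair testing. In \emph{CONCUR}, LNCS 962, 1995.
\bibitem{dS} R.~de~Simone. Higher-level synchronising devices in Meije-SCCS. \emph{Theor. Comput. Sci.}, 37, 1985.
\bibitem{EHS13} C.~Eberhart, T.~Hirschowitz, and T.~Seiller. Fully-abstract concurrent games for $\pi$. arXiv:1310.4306, 2013.
\bibitem{EHS17} C.~Eberhart, T.~Hirschowitz, and T.~Seiller. An intensionally fully-abstract sheaf model for $\pi$ (expanded version). \emph{Log. Methods Comput. Sci.}, 13(4:9), 2017.
\bibitem{H14} T.~Hirschowitz. Full abstraction for fair testing in CCS (expanded version). arXiv:1409.8056, 2014.
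\bibitem{HP} T.~Hirschowitz and D.~Pous. Innocent strategies as presheaves and interactive equivalences for CCS (expanded version). arXiv:1109.4356, 2011.
\bibitem{HY} K.~Honda and N.~Yoshida. On reduction-based process semantics. \emph{Theor. Comput. Sci.}, 151(2), 1995.
\bibitem{HO} J.~M.~E. Hyland and C.-H.~L. Ong. On full abstraction for PCF: I, II, and III. \emph{Inf. Comput.}, 163(2), 2000.
\bibitem{Laird} J.~Laird. A game semantics of the asynchronous $\pi$-calculus. In \emph{CONCUR}, 2005.
\bibitem{LY} B.~Luttik and F.~Yang. The $\pi$-calculus is behaviourally complete and orbit-finitely executable. \emph{Log. Methods Comput. Sci.}, 17(1:14), 2021.
\bibitem{MM} P.-A. Melli\`es and S.~Mimram. Asynchronous games: innocence without alternation. In \emph{CONCUR}, 2007.
\bibitem{MPW} R.~Milner, J.~Parrow, and D.~Walker. A calculus of mobile processes, I and II. \emph{Inf. Comput.}, 100(1), 1992.
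\bibitem{Minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{MP} U.~Montanari and M.~Pistore. Structured coalgebras and minimal HD-automata for the $\pi$-calculus. \emph{Theor. Comput. Sci.}, 340(3), 2005.
\bibitem{NC} V.~Natarajan and R.~Cleaveland. Divergence and fair testing. In \emph{ICALP}, 1995.
\bibitem{NP} U.~Nestmann and B.~C. Pierce. Decoding choice encodings. \emph{Inf. Comput.}, 163(1), 2000.
\bibitem{Pal} C.~Palamidessi. Comparing the expressive power of the synchronous and asynchronous $\pi$-calculi. \emph{Math. Struct. Comput. Sci.}, 13(5), 2003.
\bibitem{Phillips} I.~C.~C. Phillips. A note on expressiveness of process algebra. In \emph{Theory and Formal Methods}. Springer, 1993.
\bibitem{RV} A.~Rensink and W.~Vogler. Fair testing. \emph{Inf. Comput.}, 205(2), 2007.
\end{thebibliography}
\end{document}
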